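\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amsmath}
\advance \topmargin by -\headheight
\advance \topmargin by -\headsep
\evensidemargin \oddsidemargin
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\operatorname{tr}_k}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{An Elementary Proof of the Free Entropy Dimension Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Jung showed that the modified free entropy dimension
$\delta_0$ can be computed from packing or covering numbers of microstate
spaces. We prove his lemma, for an arbitrary free perturbation of finite
lower free entropy, directly from the definitions. One integration by parts
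on a microstate space takes the place of the asymptotic freeness theorem,
and no properties of free entropy are quoted. \end{abstract}

\maketitle

Voiculescu's free entropy $\chi$ measures the volume of the set of matrix
tuples whose moments are close to those of a given self-adjoint tuple
$a=(a_1,\ldots,a_n)$ in a tracial von Neumann algebra ([6], [7]). The
associated dimension is
\[ \delta_0(a) = n+\limsup_{\epsilon\to 0}
\frac{\chi(a+\epsilon s:s)}{|\log\epsilon|}, \]
where $s=(s_1,\ldots,s_n)$ is a free semicircular family, free from $a.$
Jung [4] proved that $\delta_0(a)$ is also the growth exponent of the packing
numbers of the microstate spaces of $a.$ He proved more: $s$ may be replaced
by any tuple $h$ which is free from $a$ and has finite lower free entropy.

\vspace{.1in}

The argument in [4] compares the microstates of $a+\epsilon h$ with disjoint
translates of the microstates of $\epsilon h.$ That comparison is elementary,
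and we keep it. The depth lies in what is quoted. The main input is
Voiculescu's strengthened asymptotic freeness theorem [8, Corollary 2.14],
which builds on the Gaussian moment computations, polar decomposition and
concentration of measure of [5]. The argument also uses the fact that free
entropy does not depend on the operator norm cutoff, and its behavior under
rescaling ([6], [7]).

\vspace{.1in}

The proof below needs none of these. Fix a microstate $x$ of $a$ and pick a
microstate $y$ of $h$ uniformly at random. The law of $y$ is invariant under
unitary conjugation. Differentiating this invariance once bounds the mean
square of the trace of an alternating word in $x$ and $y$ by traces of shorter
words. Hence, by induction, most $y$ are nearly free from $x.$ The cutoffs
cause no trouble because distances are controlled by second moments alone,
and a single separated set serves as both packing and cover.

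\vspace{.1in}

The integration by parts is an instance of the Schwinger--Dyson equations
for the unitary group. Their connection with freeness goes back to
Voiculescu [9]. They were developed by Collins, Guionnet and Maurel-Segala
[2] and by Hastings [3], including versions with several traces, and they are
combined with concentration of measure to prove asymptotic freeness in
[1, Section 5.4]. Neither this method nor the statement of Lemma 2.2, which
follows from [8], is claimed as new. Our point is that a single such
identity, applied directly to Lebesgue measure on a microstate space,
supplies all the freeness that Jung's lemma requires.

\section{Preliminaries}

Let $\varphi$ be a normal tracial state on a von Neumann algebra $M,$ and let
$a$ and $h$ be $n$-tuples of self-adjoint elements of $M.$ Write $\tr$ for
the normalized trace on $M_k(\mathbb C).$ We give
$(M_k^{sa}(\mathbb C))^n$ the norm $|x|=(\sum_i\tr x_i^2)^{1/2},$ with open
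balls $B(x,r),$ and the measure $\lambda_k=k^{nk^2/2}\,\mathrm{vol},$ where
vol is Lebesgue measure for the norm $k^{1/2}|\cdot|.$ The Gaussian function
$z\mapsto\exp\bigl(\frac{nk^2}{2}(1-|z|^2/r^2)\bigr)$ is at least $1$ on
$B(0,r),$ and integrating it gives
\begin{equation}\label{ball}
\lambda_k(B(x,r))\le(2\pi e r^2/n)^{nk^2/2}\le(5r)^{nk^2}.
\end{equation}

The microstate space $\Gamma_R(a;m,k,\gamma)$ consists of the
$x\in(M_k^{sa}(\mathbb C))^n$ such that $\|x_i\|\le R$ for all $i$ and
$|\tr p(x)-\varphi(p(a))|<\gamma$ for all monomials $p$ of degree at most
$m.$ For another self-adjoint tuple $b,$ the set $\Gamma_R(a:b;m,k,\gamma)$
is the projection of $\Gamma_R(a,b;m,k,\gamma)$ to the first $n$ entries.
These sets are $\sigma$-compact, hence measurable. With $\log 0=-\infty,$
\[ \chi_R(a:b)=\inf_{m,\gamma}\,\limsup_{k\to\infty}
k^{-2}\log\lambda_k(\Gamma_R(a:b;m,k,\gamma)),\qquad
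\chi(a:b)=\sup_{R>0}\chi_R(a:b). \]
The lower free entropies $\underline\chi_R(h)$ and $\underline\chi(h)$ are
defined in the same way from $\Gamma_R(h;m,k,\gamma),$ with $\liminf$ in
place of $\limsup.$ When $\gamma=1/m$ we omit $\gamma$ from the notation. By
monotonicity the infima may be taken over these spaces only, with $m\ge2.$

For a bounded set $A\subset(M_k^{sa}(\mathbb C))^n,$ regarded as a metric
space, $P_\epsilon(A)$ is the largest size of a disjoint family of open
$\epsilon$-balls of $A,$ and $K_\epsilon(A)$ is the smallest size of a cover
by such balls. It is more convenient to work with $S_\epsilon(A),$ the
largest size of an $\epsilon$-separated subset of $A$ (one with mutual
distances at least $\epsilon$), since this is monotone in $A.$ We have
\begin{equation}\label{numbers}
S_{2\epsilon}(A)\le P_\epsilon(A)\le K_\epsilon(A)\le S_\epsilon(A).
\end{equation}
Indeed, the $\epsilon$-balls about a $2\epsilon$-separated set are disjoint,
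no ball of a cover contains two centers of a packing, and the
$\epsilon$-balls about a maximal $\epsilon$-separated set cover $A.$

\section{The Lemma}

\begin{definition} For $\epsilon,R>0$ put
\[ \mathbb P_{\epsilon,R}(a)=\inf_{m,\gamma}\,\limsup_{k\to\infty}
k^{-2}\log P_\epsilon(\Gamma_R(a;m,k,\gamma)),\qquad
\mathbb P_\epsilon(a)=\sup_{R>0}\mathbb P_{\epsilon,R}(a). \]
Using $K_\epsilon$ or $S_\epsilon$ instead of $P_\epsilon$ defines the
corresponding quantities $\mathbb K$ and $\mathbb S.$ Using
$\Gamma_R(a:b;m,k,\gamma)$ defines the versions in the presence of $b.$
\end{definition}

Freeness enters only through the following statement.

\begin{lemma} Suppose $a$ and $h$ are free. Given $R>0$ and $m\in\mathbb N,$
there is an $l\ge m$ such that for all $k\ge l$ and all
$x\in\Gamma_R(a;l,k),$
\[ \lambda_k\{y:(x,y)\in\Gamma_R(a,h;m,k)\}\ \ge\
\tfrac12\,\lambda_k(\Gamma_R(h;l,k)). \]
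\end{lemma}

\begin{proof} We need only consider $l$ and $k$ for which $\Gamma_R(h;l,k)$
has positive measure. Let $y$ be uniformly distributed on this set. By
Markov's inequality it is enough to prove, for each noncommutative polynomial
$p,$ that
\begin{equation}\label{claim}
\E\,|\tr p(x,y)-\varphi(p(a,h))|\to0\quad\text{as }l\to\infty,
\end{equation}
uniformly in $k\ge l$ and $x\in\Gamma_R(a;l,k).$

By linearity we may take $p=p_1\cdots p_d,$ where each factor is a polynomial
in $x$ alone or in $y$ alone. We induct on $d.$ The case $d=1$ holds by the
definition of microstates, so let $d\ge2.$ Both traces are cyclic, so if two
cyclically adjacent factors are of the same kind we can merge them and are
done. Otherwise $d$ is even, and after a rotation the factors in $y$ are
those of even index. Subtracting constants from the $p_j$ changes $p$ by a
combination of shorter products, so we may assume that
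$\varphi(p_j(a,h))=0$ for all $j.$ By freeness,
$\varphi((p_1\cdots p_j)(a,h))=0$ for $1\le j\le d.$ Set
\[ u_j=(p_1\cdots p_j)(x,y),\qquad v_j=(p_{j+1}\cdots p_d)(x,y),\qquad
f=\tr u_d, \]
with $v_d=1.$ The norms of these matrices are bounded by a constant $C$
depending only on $R$ and the $p_j.$ By induction $\E|\tr u_j|\to0$ for
$1\le j<d,$ and we must show that $\E|f|\to0.$

Let $\xi$ be a skew-adjoint matrix. Replace each $y_i$ by
$e^{t\xi}y_ie^{-t\xi},$ and let a dot denote the derivative at $t=0.$ The odd
factors do not move, and an even factor has derivative
$\xi p_j(y)-p_j(y)\xi.$ Therefore
\[ \dot u_d=-\sum_{j=1}^d(-1)^ju_j\xi v_j,\qquad
\dot{\bar f}=\tr(\xi g),\quad\text{where } g=\sum_{j=1}^d(-1)^ju_j^*v_j^*. \]
Conjugation preserves the law of $y,$ so the matrix $\E[\bar fu_d]$ has
derivative zero:
\[ \sum_{j=1}^d(-1)^j\,\E[\bar f\,u_j\xi v_j]=\E[\tr(\xi g)\,u_d]. \]
Both sides are complex linear in $\xi,$ so this holds for every matrix
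$\xi.$ Take for $\xi$ the matrix unit $e_{\alpha\beta},$ read off the
$(\alpha,\beta)$ entry, and sum over $\alpha$ and $\beta.$ Since
$(ue_{\alpha\beta}v)_{\alpha\beta}=u_{\alpha\alpha}v_{\beta\beta}$ and
$\tr(e_{\alpha\beta}g)=g_{\beta\alpha}/k,$ the result is
\begin{equation}\label{parts}
\sum_{j=1}^d(-1)^j\,\E[\bar f\cdot\tr u_j\cdot\tr v_j]
=k^{-2}\,\E[\tr(gu_d)].
\end{equation}
The term $j=d$ is $\E|f|^2.$ Hence
\[ \E|f|^2\le C^2\sum_{j=1}^{d-1}\E|\tr u_j|+dC^3k^{-2}\to0, \]
which proves (\ref{claim}). \end{proof}

We now prove Jung's lemma [4, Lemma 2.2].

\begin{lemma} Suppose $a$ and $h$ are free and $\underline\chi(h)>-\infty.$
Then
\[ n+\limsup_{\epsilon\to0}\frac{\chi(a+\epsilon h:h)}{|\log\epsilon|}
=\limsup_{\epsilon\to0}\frac{\mathbb K_\epsilon(a)}{|\log\epsilon|}
=\limsup_{\epsilon\to0}\frac{\mathbb P_\epsilon(a)}{|\log\epsilon|}. \]
\end{lemma}

\begin{proof} Put $c=(n+\sum_i\varphi(h_i^2))^{1/2}.$ Every microstate of $h$
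with $m\ge2$ lies in $B(0,c);$ in particular $\underline\chi(h)$ is finite,
by (\ref{ball}). We show that for $0<\epsilon\le1$ and $r=c\epsilon,$
\begin{equation}\label{main}
\mathbb S_{2r}(a)+n\log\epsilon+\underline\chi(h)\ \le\
\chi(a+\epsilon h:h)\ \le\ \mathbb S_{2r}(a)+n\log\epsilon+n\log(15c).
\end{equation}
The lemma follows on dividing by $|\log\epsilon|$ and using (\ref{numbers}),
because a constant factor in the radius does not affect the upper limits.

Fix $m\ge2$ and put $m'=2^mm.$ Under a substitution
$(x,y)\mapsto(x\pm\epsilon y,y),$ a monomial of degree at most $m$ becomes a
sum of at most $2^m$ monomials of the same degree, with coefficients of
modulus at most $1.$ So for all $R$ and $k,$
\begin{align}
(x,y)\in\Gamma_R(a,h;m',k)\ &\Longrightarrow\
x+\epsilon y\in\Gamma_{2R}(a+\epsilon h:h;m,k),\label{plus}\\
(z,y)\in\Gamma_R(a+\epsilon h,h;m',k)\ &\Longrightarrow\
z-\epsilon y\in\Gamma_{2R}(a;m,k),\label{minus}
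\end{align}
and in both cases $|\epsilon y|<r.$

\vspace{.1in}

For the first inequality of (\ref{main}), take $R$ so large that
$\underline\chi_R(h)>-\infty.$ Let $l$ be given by Lemma 2.2 for $R$ and
$m',$ and let $k\ge l.$ By that lemma and (\ref{plus}), for each
$x\in\Gamma_R(a;l,k)$ the set $Z_k=\Gamma_{2R}(a+\epsilon h:h;m,k)$ meets
$B(x,r)$ in measure at least
$\frac12\epsilon^{nk^2}\lambda_k(\Gamma_R(h;l,k)).$ These balls are disjoint
when $x$ runs through a $2r$-separated set. Thus
\[ \lambda_k(Z_k)\ \ge\ \tfrac12\,S_{2r}(\Gamma_R(a;l,k))\cdot
\epsilon^{nk^2}\cdot\lambda_k(\Gamma_R(h;l,k)), \]
and consequently
\[ \limsup_{k\to\infty}k^{-2}\log\lambda_k(Z_k)\ \ge\
\mathbb S_{2r,R}(a)+n\log\epsilon+\underline\chi_R(h). \]
Take the infimum over $m,$ and then let $R$ increase to $\infty.$

\vspace{.1in}

For the second inequality let $R>0$ be arbitrary. The balls of radius $2r$
about a largest $2r$-separated subset of $\Gamma_{2R}(a;m,k)$ cover that
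space. By (\ref{minus}), the balls of radius $3r$ with the same centers cover
$\Gamma_R(a+\epsilon h:h;m',k).$ So (\ref{ball}) gives
\[ \lambda_k(\Gamma_R(a+\epsilon h:h;m',k))\ \le\
S_{2r}(\Gamma_{2R}(a;m,k))\cdot(15c\epsilon)^{nk^2}. \]
Apply $\limsup_kk^{-2}\log,$ and then take the infimum over $m$ and the
supremum over $R.$ \end{proof}

The proof is complete. The following supplement recovers [4, Remark 2.3].

\begin{remark}\upshape Let $b$ be a finite self-adjoint tuple in the von
Neumann algebra generated by $a,$ and let $R$ exceed all the norms $\|a_i\|$
and $\|b_j\|.$ Then Lemma 2.3 also holds with $\mathbb K_{\epsilon,R}(a:b)$
and $\mathbb P_{\epsilon,R}(a:b)$ in place of $\mathbb K_\epsilon(a)$ and
$\mathbb P_\epsilon(a).$ By (\ref{numbers}) it suffices to check that
\[ \mathbb S_{3\epsilon}(a)\le\mathbb S_{\epsilon,R}(a:b)\le
\mathbb S_\epsilon(a). \]
The second inequality is monotonicity. For the first, fix $R'$ and $m.$ By
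Kaplansky's density theorem there are self-adjoint polynomials $q_j$ such
that $\|q_j(a)\|\le R$ and the moments of $(a,q(a))$ of degree at most $m$
are within $1/(2m)$ of those of $(a,b).$ Let $\theta$ be the nearest point
map from $\mathbb R$ to $[-R,R],$ applied to each member of a tuple by
functional calculus. It fixes $a$ and $q(a).$ Approximating $\theta$ by
polynomials on a large interval, we find an $l$ such that, for every $k$ and
every $x\in\Gamma_{R'}(a;l,k),$
\[ (\theta(x),\theta(q(x)))\in\Gamma_R(a,b;m,k)\qquad\text{and}\qquad
|\theta(x)-x|<\epsilon. \]
Hence $S_{3\epsilon}(\Gamma_{R'}(a;l,k))\le S_\epsilon(\Gamma_R(a:b;m,k)),$
which gives the first inequality. \end{remark}

To specialize to $\delta_0$ one needs, as in [4], the standard fact that a
free semicircular family $s$ has $\underline\chi(s)>-\infty$ ([6], [8]). Only
its one-variable case need be quoted: the proof of Lemma 2.2 applies to
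tuples of any two lengths, and with Fubini's theorem it gives
$\underline\chi(s)\ge\sum_i\underline\chi(s_i).$ Taking $h=s$ in Lemma 2.3,
we obtain Jung's formula.

\begin{corollary}
\[ \delta_0(a)=\limsup_{\epsilon\to0}
\frac{\mathbb P_\epsilon(a)}{|\log\epsilon|}
=\limsup_{\epsilon\to0}\frac{\mathbb K_\epsilon(a)}{|\log\epsilon|}. \]
\end{corollary}

The estimate (\ref{main}) holds at every scale with a bounded error, so
Lemma 2.3 remains true with lower limits in $\epsilon.$ Its upper bound uses
neither hypothesis on $h.$ In the lower bound, the finiteness of
$\underline\chi(h)$ provides the volume, and (\ref{parts}) shows that at
least half of that volume can be used.

\end{document}
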